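\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{coro*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{Lifting flags of Galois representations modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

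\begin{abstract}
Let $\Gamma$ be the absolute Galois group of a non-archimedean local field of characteristic different from $p$, or the fundamental group of a closed orientable surface of positive genus. We prove that all $m$-step flags of mod $p$ representations of $\Gamma$ lift modulo $p^2$ if and only if $(p-2)(m-1)\leq 1$. No roots of unity are assumed. Thus triangular representations over $\F_2$ always have triangular lifts over $\Z/4$, and short exact sequences over $\F_3$ always lift to $\Z/9$. For odd $p$, our counterexamples contradict the lifting theorem for Kummer flags of Conti, Demarche and Florence. We also show, under a weaker hypothesis than theirs, that the representation underlying a Kummer flag modulo $p^r$ lifts to $\Z_p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$. Given a mod $p$ representation of a group $\Gamma$ and a chain of invariant subspaces, we ask whether the two can be lifted together modulo $p^2$. In this introduction, $\Gamma$ is
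\begin{itemize}
\item in the \emph{arithmetic case}, the absolute Galois group of a non-archimedean local field $F$ of characteristic $\neq p$ (the residue characteristic may be $p$);
\item in the \emph{topological case}, the fundamental group of a closed connected orientable surface of genus at least $1$.
\end{itemize}
A \emph{flag of length $m$} is a representation $V$ with invariant subspaces $0=V_0\subset V_1\subset\dots\subset V_m=V$. In other words, it is a block triangular representation with $m$ blocks, and a lift is required to have the same shape.

Conti, Demarche and Florence state that complete flags with trivial graded pieces always lift, provided $\mu_{p^2}\subset F$ in the arithmetic case. This is contained in the case $r=1$ of their main result \cite[Theorem 7.21]{CDF}, on lifting \emph{Kummer flags} from $\Z/p^r$ to $\Z/p^{r+1}$. One would like to drop the assumptions on roots of unity and on the graded pieces. It turns out that the answer depends on $p$ and on the length of the flag, and not on $\Gamma$.

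\begin{thmA}
For an integer $m\geq1$, the following are equivalent.
\begin{enumerate}
\item Every flag of length $m$ of representations of $\Gamma$ over $\F_p$ lifts to $\Z/p^2$.
\item One has $(p-2)(m-1)\leq1$. That is, $m=1$, or $p=2$, or $(p,m)=(3,2)$.
\end{enumerate}
The implication $(2)\Rightarrow(1)$ holds for every $p$-Demu\v skin profinite group.
\end{thmA}

We spell out the two halves. The first applies, for instance, to $\Q_2$ and $\Q_3$. Here $\mathbf B_d$ and $\mathbf U_d$ are the groups of upper triangular and upper unitriangular matrices.

\begin{coro*}
Every representation $\Gamma\to\mathbf B_d(\F_2)$ lifts to $\mathbf B_d(\Z/4)$. Every short exact sequence of representations of $\Gamma$ over $\F_3$ lifts to $\Z/9$.
\end{coro*}

\begin{coro*}[See Section \ref{secgroups}]
Let $p$ be odd. In the arithmetic case, let $F$ contain $\mu_p$. For some $d$, there is a representation $\Gamma\to\mathbf U_d(\F_p)$ with no lift to $\mathbf B_d(\Z/p^2)$.
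\end{coro*}

This applies however many roots of unity $F$ contains. Hence \cite[Theorem 7.21]{CDF}, and the first corollary in the introduction of \cite{CDF}, are false for every odd $p$. The latter does not mention Kummer flags, so it cannot be saved by changing their definition. Remark \ref{remgap} locates a gap in the proof.

What fails is the preservation of the given flag. The representation itself does lift, under a weaker hypothesis on roots of unity, and all the way to $\Z_p$.

\begin{thmB}
Let $\rho_r\colon\Gamma\to\GL_d(\Z/p^r)$ admit a Kummer flag. In the arithmetic case, assume $\mu_{p^r}\subset F$. Then $\rho_r$ lifts to a triangularizable representation $\Gamma\to\GL_d(\Z_p)$. Its diagonal characters are powers of the cyclotomic character in the arithmetic case, and are trivial in the topological case.
\end{thmB}

The positive half of Theorem A comes from a cocycle computation on $V^{\otimes p}$. The inequality $(p-2)(m-1)\leq 1$ makes a certain function of degree $p$ affine. For the negative half, it is enough to find two commuting matrices which preserve a flag, and have no commuting lifts of the same shape. We build them from a non-liftable diagram of vector spaces indexed by a finite subset of $\Z^3$.

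\begin{rem*}
If $(p-2)(m-1)\geq2$, lifting fails modulo every higher power of $p$ as well. We do not know whether all flags over $\F_2$ lift to $\Z/8$, or whether all flags of length two over $\F_3$ lift to $\Z/27$. For $p=2$, we do not claim that a unitriangular representation has a unitriangular lift, even if $\mu_4\subset F$.
\end{rem*}

\subsection*{Comparison with earlier work}
For $m=1$ and local fields, Theorem A is due to B\"ockle \cite{Bo}. Lifts to characteristic zero, with possibly ramified coefficients, were obtained for $p$-adic fields by Emerton--Gee \cite{EG} and B\"ockle--Iyengar--Pa\v sk\=unas \cite{BIP}. Recently Luo \cite{Lu} proved that all mod $p$ representations of Galois groups of local fields lift to the Witt vectors. His lift preserves the socle filtration, and he does not consider prescribed flags. Our proof of Theorem B adapts his induction to representations given modulo $p^r$.

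The positive half of Theorem A rests on Proposition \ref{propkey}, a statement about finite groups. For $m=1$, it is a form of Singla's theorem \cite{Si} that characters of the congruence kernel of $\GL_d(\Z/p^2)$ extend to their stabilizers. For $p=2$, Scavia \cite{Sc} expressed the lifting obstruction through the second coefficient of the characteristic polynomial. He deduced that mod $2$ representations of Galois groups of global fields lift modulo $4$. Our computation is a counterpart of his formula for flags and for all $p$. The link between Witt vectors and cyclic tensor powers is well known; see for instance \cite{Ka}.

De Clercq \cite{DC} constructed three commuting matrices over $\F_p$ without commuting lifts, for $p=3$, and for $p\geq5$ under an arithmetic condition. He uses $\Z^3$-graded modules, as does earlier work of Schmiermann \cite{Sch}. We use the same reduction to graded lifts, and a different $\Z^3$-graded example which is uniform in $p$. Two commuting matrices always have commuting lifts (see \cite[Section 3]{DC}), so in our examples the obstruction is entirely due to the flag.

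\section{Notation and conventions}

Representations of profinite groups are continuous. In the topological case, $\Gamma$ and its profinite completion have the same representations over $\Z/p^r$. References to \cite{CDF} follow the numbering of the arXiv version.

\subsection{Flags}
A flag of length $m$ over $\Z/p^r$ is a chain $0=V_0\subset\dots\subset V_m=V$ of $\Z/p^r$-modules whose graded pieces $V_i/V_{i-1}$ are free of finite rank, possibly zero. If $\Gamma$ acts on it, we call it a \emph{$\Gamma$-flag}. A bar denotes reduction modulo $p$.

For a flag $V$ over $\F_p$, put
\[
\fp=\{a\in\End(V): aV_i\subset V_i\ \ \forall i\},\qquad
\fn=\{a\in\End(V): aV_i\subset V_{i-1}\ \ \forall i\}.
\]
The linear forms on $\fp$ are the maps $a\mapsto\tr(Za)$, where $Z\in\End(V)$ is determined modulo $\fn$.

\subsection{The obstruction class}\label{secobs}
Choose a basis of $V$ adapted to the flag. For $g\in\fp^\times$, let $[g]$ be the matrix over $\Z/p^2$ whose entries are the Teichm\"uller lifts of those of $g$. The formula
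\[
[g][h]=(1+p\,o(g,h))\,[gh]
\]
defines a $2$-cocycle $o$ on $\fp^\times$ with values in $\fp$, the action being conjugation. A $\Gamma$-flag $\rho\colon\Gamma\to\fp^\times$ lifts to $\Z/p^2$ if and only if $\rho^*o=0$ in $H^2(\Gamma,\fp)$.

If a direct sum of two $\Gamma$-flags lifts to $\Z/p^2$, then so does each of them (compare \cite[Lemma 3.4]{DCF}). Indeed, the off-diagonal blocks of a lift are divisible by $p$, so its diagonal blocks are homomorphisms.

\section{Cohomology of $p$-Demu\v skin groups}

Let $\Gamma$ be a profinite group, with pro-$p$-Sylow subgroup $\Gamma_p$. Following \cite[Definition 3.2]{CDF}, we call $\Gamma$ \emph{$p$-Demu\v skin} if $H^2(\Gamma_p,\F_p)$ has dimension one and the cup product on $H^1(\Gamma_p,\F_p)$ has trivial kernel. It is convenient to include also the groups with $H^2(\Gamma_p,\F_p)=0$.

Let $\chi\colon\Gamma\to\Z_p^\times$ be a character, defining twists $M\mapsto M(1)$. A $p$-Demu\v skin group is \emph{$p$-manageable} with respect to $\chi$ if the maps
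\begin{equation}\label{eqH90}
H^1(\Gamma_p,\Z/p^{r+1}(1))\longrightarrow H^1(\Gamma_p,\Z/p^r(1))
\end{equation}
are onto for all $r\geq1$; see \cite[Definition 3.13 and Lemma 3.14]{CDF}. The Galois groups of the introduction are $p$-manageable for the cyclotomic character, and the profinite completions of the surface groups are $p$-manageable for $\chi=1$. This is \cite[Proposition 4.3]{CDF}. It follows from Kummer theory and from local or Poincar\'e duality, and is independent of the results of \cite{CDF} that we contradict.

The next lemma is a standard d\'evissage; compare \cite[I.4.5]{Se} and \cite[Lemma 3.8]{CDF}.

\begin{lem}\label{lemdetect}
Let $\Gamma$ be $p$-Demu\v skin, let $M$ be a finite $\F_p[\Gamma]$-module, and let $c\in H^2(\Gamma,M)$. Suppose that every $\Gamma_p$-invariant linear form on $M$ sends $c$ to zero in $H^2(\Gamma_p,\F_p)$. Then $c=0$.
\end{lem}

\begin{proof}
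Restriction to $\Gamma_p$ is injective, so we may assume $\Gamma=\Gamma_p$. Every finite $\F_p[\Gamma]$-module $N$ is then an iterated extension of copies of $\F_p$. If $H^2(\Gamma,\F_p)=0$, there is nothing to prove. Otherwise, the cup product gives maps
\[
\alpha_i(N)\colon H^i(\Gamma,N)\longrightarrow H^{2-i}(\Gamma,N^\vee)^\vee\qquad(i=0,1),
\]
compatible up to sign with long exact sequences. The property ``$\alpha_0(N)$ is onto and $\alpha_1(N)$ is injective'' holds for $N=\F_p$ by definition. It is stable under extensions by the four lemma. Hence $\alpha_0(M^\vee)$ is onto, which gives the result.
\end{proof}

\section{Flags that lift}

\begin{prop}\label{propkey}
Let $V$ be a flag of length $m$ over $\F_p$, with $(p-2)(m-1)\leq1$. Let $Z\in\End(V)$, and let $G\subset\fp^\times$ be a subgroup whose action by conjugation preserves $Z+\fn$. Then the cocycle $\tr(Z\,o(g,h))$ is trivial in $H^2(G,\F_p)$.
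\end{prop}

This gives the implication $(2)\Rightarrow(1)$ of Theorem A. Indeed, let $\rho\colon\Gamma\to\fp^\times$ be a $\Gamma$-flag. A $\Gamma_p$-invariant linear form on $\fp$ is given by some $Z$ as above, for $G=\rho(\Gamma_p)$. So $\rho^*o=0$ by Lemma \ref{lemdetect}.

\begin{proof}
Let $(e_i)$ be the adapted basis of Section \ref{secobs}. The weight of $e_i$ is the least $j$ with $e_i\in V_j$. Give $V^{\otimes p}$ the product basis, on which weights are added. Let $\cE\subset\End(V^{\otimes p})$ be the algebra spanned by the matrix units that do not increase the weight. For $A\in\End(V)$, write $\hat A=A^{\otimes p}$. The group $G$ acts on $\cE$ by $g\cdot U=\hat gU\hat g^{-1}$.

Let $s\in\cE$ be the shift $v_1\otimes\dots\otimes v_p\mapsto v_2\otimes\dots\otimes v_p\otimes v_1$, and put $\sigma(U)=sUs^{-1}$. The shift commutes with every $\hat A$. It fixes the basis vectors $e_i^{\otimes p}$ and permutes the others in orbits of size $p$. Let $\delta\in\cE$ be the coordinate projection onto the span of the fixed vectors, and let $\epsilon=1-\delta$. Choose one vector in each orbit of size $p$, and let $\pi\in\cE$ be the coordinate projection onto their span. Then
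\[
s\delta=\delta s=\delta,\qquad \delta\pi=\pi\delta=0,\qquad \sum_{i=0}^{p-1}\sigma^i(\pi)=\epsilon .
\]

\emph{Step 1: a cochain with values in $\cE$.}
The matrix units spanning $\epsilon\cE\epsilon$ are permuted freely by $\sigma$. For $g\in G$, the element $\epsilon\hat g\pi-\pi\hat g\epsilon$ lies in $\epsilon\cE\epsilon$ and is killed by $\sum\sigma^i$. It is therefore of the form $(1-\sigma)\beta_g$, with $\beta_g\in\cE$. Thus
\[
\hat g\pi-\pi\hat g=\delta\hat g\pi-\pi\hat g\delta+(1-\sigma)\beta_g .
\]
Multiply on the left by $1-s$ and on the right by $\hat g^{-1}$. Since $(1-s)\delta=0$ and $(1-s)\pi\hat g\delta=(1-\sigma)(\pi\hat g\delta)$, we get
\begin{equation}\label{eqU}
g\cdot T-T=(1-\sigma)U_g,
\end{equation}
where $T=(1-s)\pi$ and $U_g=\big((1-s)\beta_g-\pi\hat g\delta\big)\hat g^{-1}$. It follows that
\[
D(g,h)=g\cdot U_h-U_{gh}+U_g
\]
is fixed by $\sigma$.

\emph{Step 2: $D$ computes the obstruction.}
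For an endomorphism $Q$ of $V^{\otimes p}$, let $Q^\flat\in\End(V)$ be the matrix of $\delta Q\delta$ on the vectors $e_i^{\otimes p}$. On endomorphisms fixed by $\sigma$, the map $Q\mapsto Q^\flat$ preserves products and traces, because orbits of size $p$ contribute zero to the relevant sums. Moreover $\hat A^\flat=A$.

We have $\delta U_g=0$ and $\delta\hat g(1-s)=0$ for all $g$. Hence
\[
\delta\,D(g,h)\,\hat g\hat h\,\delta=\delta\hat gU_h\hat h\delta=-\delta\hat g\pi\hat h\delta .
\]
So $D(g,h)^\flat\, gh=-c$, where $c=(\hat g\pi\hat h)^\flat$. The entry $c_{ij}$ is the sum of the products $\prod_{a=1}^p g_{ik_a}h_{k_aj}$ over the chosen orbit representatives $(k_1,\dots,k_p)$.

On the other hand, the Teichm\"uller lift to $\Z/p^2$ is the $p$-th power of any lift. Therefore
\[
[gh]_{ij}=\Big(\sum_k[g]_{ik}[h]_{kj}\Big)^p=([g][h])_{ij}+p\,c_{ij}.
\]
This shows that $o(g,h)=-c\,(gh)^{-1}=D(g,h)^\flat$. For every $A\in Z+\fn$, we conclude that
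\begin{equation}\label{eqD}
\tr\big(D(g,h)\hat A\big)=\tr\big(o(g,h)A\big)=\tr\big(Z\,o(g,h)\big).
\end{equation}

\emph{Step 3: trivializing the cocycle.}
An endomorphism of $V$ raises the weight by at most $m-1$, and an element of $\fn$ lowers it by at least $1$. If two of $A_1,\dots,A_p$ lie in $\fn$, then $A_1\otimes\dots\otimes A_p$ changes the weight by at most $(p-2)(m-1)-2<0$. Its product with any $U\in\cE$ then has trace zero. Consequently, the function
\[
F_U(A_1,\dots,A_p)=\tr\big(U\circ(A_1\otimes\dots\otimes A_p)\big)
\]
is \emph{affine} on $(Z+\fn)^p$. Write its linear part as $\sum_{i\in\Z/p}\ell_i^U(n_i)$, with $\ell^U_i\in\fn^\vee$. The function $f_U(A)=\tr(U\hat A)$ on $Z+\fn$ is affine too, with linear part $\sum_i\ell^U_i$. Put
\[
\mu(U)=\sum_{i\in\Z/p}i\,\ell_i^U\in\fn^\vee .
\]
The maps $U\mapsto f_U$ and $U\mapsto\mu(U)$ are linear and $G$-equivariant. We have $F_{\sigma U}(A_1,\dots,A_p)=F_U(A_p,A_1,\dots,A_{p-1})$, so $\ell_i^{\sigma U}=\ell^U_{i+1}$. Hence $\mu((1-\sigma)U)=\sum_i\ell_i^U$ is the linear part of $f_U$.

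By \eqref{eqU}, the linear part of $f_{U_g}$ is thus $g\cdot\mu(T)-\mu(T)$. Choose an affine function $f$ on $Z+\fn$ with linear part $\mu(T)$. Then
\[
\varphi(g)=f_{U_g}-(g\cdot f-f)
\]
is a constant. By \eqref{eqD},
\[
\varphi(h)-\varphi(gh)+\varphi(g)=f_{D(g,h)}=\tr(Z\,o(g,h)).\qedhere
\]
\end{proof}

\section{Flags that do not lift}

In this section $p$ is odd. A \emph{pair} on a flag $V$ over $\F_p$ consists of two commuting nilpotent elements $X,Y\in\fp$. It makes $V$ a flag of modules over $R=\F_p[X,Y]$. We say that the pair \emph{lifts} if $X$ and $Y$ lift to commuting endomorphisms of a flag over $\Z/p^2$.

\subsection{A diagram indexed by a subset of $\Z^3$}
We order $\Z^3$ coordinatewise, and index the coordinates by $\Z/3=\{0,1,2\}$. A \emph{diagram} on a finite subset $\cP\subset\Z^3$ is a functor from the poset $\cP$ to finite-dimensional $\F_p$-vector spaces. A lift of it is a functor to free $\Z/p^2$-modules which reduces to it.

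\begin{prop}\label{propspiral}
There is a diagram, on a finite subset of $\Z^3$, which does not lift.
\end{prop}

\begin{proof}
The poset consists of a hexagon, a path winding $p^2$ times below it, and three points tying the ends of the path together. Put $K=3p^2+3$, and let $\cP$ consist of the following points.
\begin{itemize}
\item For $i\in\Z/3$, the point $v_i$ with coordinate $K$ in position $i$ and $0$ elsewhere, and the point $v'_i=v_i+v_{i+1}$.
\item For $3\leq t\leq K$, the point $s_t$ with coordinate $t$ in position $t \bmod 3$ and $-t$ elsewhere.
\item For $3\leq t<K$, the point $s'_t$ with coordinates $t$, $t+1$, $-t$ in positions $t$, $t+1$, $t+2$ respectively.
\item The points $w=(K+1,1,1)$, $z=(3,1,1)$ and $z'=(K+1,-K,-K)$.
\end{itemize}
Comparing coordinates shows that the order on $\cP$ is generated by
\begin{gather*}
v_i,v_{i+1}<v_i',\qquad s_t,s_{t+1}<s_t',\qquad s_t<v_t,\qquad s_t'<v_t',\\
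v_0<w,\qquad s_3<z<w,\qquad s_K<z'<w .
\end{gather*}

Let $N$ be a nilpotent Jordan block on $E=\F_p^{p+1}$, and let $g=1+N$, so that $g^{p^2}=1$. Pick $e\in E$ with $N^pe\neq0$. Put
\begin{gather*}
M(v_i)=M(v'_i)=E,\qquad M(s_t)=M(s'_t)=\F_p,\\
M(w)=E/\F_p\,ge,\qquad M(z)=M(z')=0 .
\end{gather*}
The map for $v_2<v_2'$ is $g$. The other maps in the hexagon, and those for $s_t,s_{t+1}<s'_t$, are identities. The map for $v_0<w$ is the projection. The maps for $s_t<v_t$ and $s_t'<v_t'$ send $1$ to $g^{\lfloor t/3\rfloor}e$ and to $g^{\lfloor (t+1)/3\rfloor}e$ respectively. The squares from $s_t$ and $s_{t+1}$ to $v_t'$, and from $s_3$ and $s_K$ to $w$, commute. There is no other condition, so $M$ is a diagram.

Suppose that $\tilde M$ is a lift. Its maps in the hexagon, and those for $s_t,s_{t+1}<s'_t$, are isomorphisms. Going once around the hexagon, in the order $v_0,v_1,v_2$, gives an automorphism $\tilde g=1+\tilde N$ of $\tilde M(v_0)$ lifting $g$.

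Let $L_t\subset\tilde M(v_t)$ be the image of $\tilde M(s_t)$. It is a direct summand of rank one. The modules $L_t$ and $L_{t+1}$ have the same image in $\tilde M(v_t')$, namely that of $\tilde M(s_t')$. Hence $L_K=\tilde g^{p^2}L_3$. Since $\tilde M(z)=\tilde M(z')=0$, both $L_3$ and $L_K$ lie in the kernel of $\tilde M(v_0)\to\tilde M(w)$, which is free of rank one. So $\tilde g^{p^2}L_3=L_3$.

Now $\tilde N^{p+1}$ is divisible by $p$, and $p^2\geq2(p+1)$ as $p$ is odd. Thus $\tilde N^{p^2}=0$. For $0<i<p^2$, the coefficient $\binom{p^2}{i}$ is divisible by $p$, and by $p^2$ unless $p\mid i$. This leaves
\[
\tilde g^{p^2}=1+\tbinom{p^2}{p}\tilde N^p=1+p\tilde N^p .
\]
So $N^p$ preserves the line $\F_p\,ge$. This is absurd, since $N$ is nilpotent and $N^pge\neq0$.
\end{proof}

\subsection{Flags of length three}
We encode the diagram in extensions between rigid bigraded modules. The choice of these modules was suggested by Iyama's higher Auslander algebras of type $A$ \cite{Iy}; no result of that theory is used.

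\begin{prop}\label{propthree}
There is a pair, on a flag of length three, which does not lift.
\end{prop}

\begin{proof}
Let $\Lambda$ be $\F_p$ or $\Z/p^2$. All $\Ext$ groups are taken in categories of graded modules, with morphisms of degree zero. For $i<j$, let $[i,j)$ denote the graded module $X^i\Lambda[X]/X^j\Lambda[X]$. Its two-term free resolution gives
\begin{equation}\label{eqint}
\begin{aligned}
\Hom\big([i,j),[i',j')\big)&=\Lambda&&\text{if } i'\leq i<j'\leq j,\\
\Ext^1\big([i,j),[i',j')\big)&=\Lambda&&\text{if } i<i'\leq j<j',
\end{aligned}
\end{equation}
and all other $\Hom$ and $\Ext$ groups between such modules vanish. The generators are $X^i\mapsto X^i$ and $X^j\mapsto X^j$ respectively. Thus the Yoneda product of two generators is the generator of the target group, whenever that group is non-zero. For the $\Z^2$-graded $\Lambda[X,Y]$-modules $[i,j)\boxtimes[k,l)$, the $\Ext$ groups and their products follow by the K\"unneth formula. They are free over $\Lambda$ and commute with reduction modulo $p$.

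Let $M$ be the diagram of Proposition \ref{propspiral}. Translate $\cP$ into $[1,L-1]^3$ for some $L$. For $a=(a_0,a_1,a_2)\in\cP$, put
\begin{align*}
A_a&=[a_0,\,2L+a_1)\boxtimes[a_1,\,L+a_2),\\
B_a&=[a_1-L,\,a_0)\boxtimes[a_1,\,L+a_2),\\
C_a&=[a_0-1,\,L+a_1)\boxtimes[a_1-1,\,L+a_2-1).
\end{align*}
From \eqref{eqint} we read off two facts.
\begin{enumerate}
\item[(a)] The groups $\Ext^1(B_b,A_a)$, $\Ext^1(C_c,B_b)$ and $\Ext^2(C_c,A_a)$ equal $\Lambda$ if $a\leq b$, $c\leq b$ and $c\leq a$ respectively, and vanish otherwise. The K\"unneth terms involved are $\Ext^1\otimes\Hom$, $\Hom\otimes\Ext^1$ and $\Ext^1\otimes\Ext^1$.
\item[(b)] The groups $\Ext^1(A_a,A_b)$, $\Ext^1(B_a,B_b)$ and $\Ext^1(C_a,C_b)$ vanish. Indeed, in each family both intervals have an endpoint equal to $a_1$ plus a constant. A non-zero $\Ext^1$ in one factor forces $a_1<b_1$, and a non-zero $\Hom$ in the other forces $a_1\geq b_1$.
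\end{enumerate}
For $c\leq c'$, the generator of $\Hom(C_{c'},C_c)=\Lambda$ makes $c\mapsto\Ext^n(C_c,-)$ a functor on $\cP$.

Take $\Lambda=\F_p$. Let $I_a$ be the diagram equal to $\F_p$ at the points $c\leq a$, with identity maps, and to $0$ elsewhere. These are the indecomposable injective diagrams. The space $\Hom(I_b,I_a)$ is a line if $a\leq b$, and is zero otherwise. By (a),
\[
\Ext^1(C_\bullet,B_b)=I_b,\qquad\Ext^2(C_\bullet,A_a)=I_a,
\]
and the Yoneda product identifies $\Ext^1(B_b,A_a)$ with $\Hom(I_b,I_a)$. Write $M$ as the kernel of a map between injective diagrams. We obtain a finite direct sum $A$ of modules $A_a$, a finite direct sum $B$ of modules $B_b$, and a class $u\in\Ext^1(B,A)$, such that
\[
M=\ker\big(\Ext^1(C_\bullet,B)\xrightarrow{\ u\ }\Ext^2(C_\bullet,A)\big).
\]
Let $V_1=A$, and let $V_2$ be the extension of $B$ by $A$ with class $u$. Then $M(c)$ is the image of $\Ext^1(C_c,V_2)$ in $\Ext^1(C_c,B)$. Put $C=\bigoplus_cC_c^{\dim M(c)}$. Choose an extension $V_3$ of $C$ by $V_2$ whose components in $\Ext^1(C_c,V_2)$ map to a basis of $M(c)$, for every $c$. We claim that the pair $(X,Y)$ on $V_1\subset V_2\subset V_3$ does not lift.

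Suppose that it does. In a homogeneous basis adapted to the flag, write the lifts as $X_0+pX_1$ and $Y_0+pY_1$, where $X_0,Y_0$ are homogeneous lifts preserving the flag. They commute if and only if
\[
[X_0,Y_0]+p\big([X,Y_1]+[X_1,Y]\big)=0 .
\]
The part of degree $(1,1)$ of this equation shows that $X_1$ and $Y_1$ can be replaced by their components of degrees $(1,0)$ and $(0,1)$. So there is a graded lift $\tilde V_1\subset\tilde V_2\subset\tilde V_3$.

Two graded lifts of a graded module differ by a class of self-extensions. By (b), the graded pieces of $\tilde V$ are therefore isomorphic, as lifts, to the modules $\tilde A,\tilde B,\tilde C$ given by the same formulas over $\Z/p^2$. Let $\tilde u$ be the class of $\tilde V_2$, and put
\[
\tilde M=\ker\big(\Ext^1(\tilde C_\bullet,\tilde B)\xrightarrow{\ \tilde u\ }\Ext^2(\tilde C_\bullet,\tilde A)\big).
\]
At each $c$, this is the kernel of a map of free $\Z/p^2$-modules lifting $u$. The class of $\tilde V_3$ provides elements of $\tilde M(c)$ lifting a basis of $M(c)$. Hence this map has no elementary divisor equal to $p$. So $\tilde M(c)$ is free, with reduction $M(c)$. Thus $\tilde M$ lifts $M$, a contradiction.
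\end{proof}

\subsection{Flags of length two}\label{sectwo}
Let $(X,Y)$ be a pair on a flag $V$. Call $Z\in\End(V)$ \emph{admissible} if
\[
\dot X:=[X,Z]\in\fn\qquad\text{and}\qquad\dot Y:=[Y,Z]\in\fn .
\]
This means that the form $\tr(Z\,\cdot)$ kills $[X,\fp]+[Y,\fp]$. Choose flag-preserving lifts $\tilde X,\tilde Y$ over $\Z/p^2$, and write $[\tilde X,\tilde Y]=p\,c$ with $c\in\fp$. Changing the lifts changes $c$ by an arbitrary element of $[X,\fp]+[Y,\fp]$. Hence, for admissible $Z$, the number $\omega(Z)=\tr(Zc)$ does not depend on the lifts. Moreover, \emph{the pair fails to lift if and only if $\omega(Z)\neq0$ for some admissible $Z$.}

\begin{prop}\label{proptwo}
If $p\geq5$, there is a pair, on a flag of length two, which does not lift.
\end{prop}

\begin{proof}
By Proposition \ref{propthree}, there is a pair on a flag $V$ of length three, and an admissible $Z$ with $\omega(Z)\neq0$. For any such data, put
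\[
J=\Hom(V/V_2,V_1)\subset\fn,\qquad\theta=[\dot X,\dot Y]\in J .
\]
The first two steps modify the data, keeping $\omega(Z)\neq0$, so that $\theta\in[X,J]+[Y,J]$. The third step shortens the flag.

\emph{Step 1: killing two families of traces.}
For each $\lambda\in\F_p^\times$, take $n_\lambda$ copies of $(V,X,Y,\lambda Z)$, where $n_\lambda\lambda=1$ in $\F_p$. Replace the data by the direct sum of all these copies. This multiplies $\omega(Z)$ by $p-1$. For $P\in R$, it multiplies $\tr(PZ^i\theta)$ by $\sum_\lambda\lambda^{i+1}$. Since $p-1>3$, we now have
\begin{equation}\label{eqtr}
\tr(PZ\theta)=\tr(PZ^2\theta)=0\qquad\text{for all }P\in R .
\end{equation}

\emph{Step 2: enlarging the module.}
Let $\fa=(X^N,Y^N)\subset R$, where $N\geq 1$ is such that $\fa V=0$. Let $\psi$ be the characteristic polynomial of $Z$, and put
\[
T=\F_p[t]/(t^2\psi),\qquad T'=\F_p[t]/(\psi).
\]
View these as flags of length three, whose first and second terms both equal the line of constants. Let $U=V\oplus(T'\otimes R/\fa)$, with $Z$ acting on the second summand by $t\otimes1$. Both $\theta$ and $\omega$ vanish for that summand.

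Let $u_1,\dots,u_n$ be a basis of $U_1$; note that $n\geq1$. Define $\phi_0,\dots,\phi_n\colon T\to U$, for $f=\sum f_it^i$, by
\[
\phi_0(f)=\sum_{i\geq2}f_i\,t^{i-2}\otimes1,\qquad\phi_l(f)=f(Z)u_l\quad(l\geq1).
\]
These maps preserve the flags. Moreover $\phi_lt-Z\phi_l$ sends $T_i$ into $U_{i-1}$: it is zero for $l\geq1$, and it is $f\mapsto f_1\otimes1$ for $l=0$.

The monomials $\mu_l=X^{lN}Y^{(n-l)N}$, for $0\leq l\leq n$, form a basis of $\fa^n/\fa^{n+1}$ over $R/\fa$. So there is an $R$-linear map $T\otimes\fa^n\to U$ sending $f\otimes\mu_l$ to $\phi_l(f)$. Pushing out the inclusion $T\otimes\fa^n\subset T\otimes R$ along it gives an extension of $R$-modules
\[
0\longrightarrow U\longrightarrow V'\longrightarrow T\otimes R/\fa^n\longrightarrow0 .
\]
As a vector space, $V'=U\oplus\bigoplus_\nu(T\otimes\nu)$, where $\nu$ runs over the monomials not in $\fa^n$. Give $V'$ the direct sum flag, and extend $Z$ by $t$ on each $T\otimes\nu$.

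The restriction of $X$ or $Y$ to $T\otimes\nu$ is either the identity map onto another such summand, or a map $\nu'\phi_l$ to $U$, with $\nu'$ a monomial. It follows that $(X,Y)$ is a pair on $V'$, that $Z$ is admissible, and that $\dot X$ and $\dot Y$ take values in $U$. So the new element $\theta'$ takes values in $U_1$, and its restriction to $U$ is $\theta\oplus0$. The number $\omega(Z)$ is unchanged. Indeed, $U$ is stable under $X$, $Y$ and $Z$, and the pair on $V'/U$ has an obvious lift.

Let $J'=\Hom(V'/V_2',V_1')$. We claim that $\theta'\in[X,J']+[Y,J']$. By trace duality, it suffices to show that $\tr(h\theta')=0$ for every $R$-linear map $h\colon V_1'\to V'/V_2'$. Let $e\in V_1'$ be the image of $1\otimes1\in T\otimes R$. Represent $h(e)$ by
\[
u+\sum_{0\leq i<\deg\psi+2}t^i\otimes P_i,\qquad u\in U,\quad P_i\in R .
\]
Since $\mu_le=\phi_l(1)$ and $\mu_lu=0$, we get
\[
h(\phi_l(1))\equiv\sum_iP_i\,\phi_l(t^i)\pmod{V_2'} .
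\]
For $l=0$ the left side is zero, which forces $P_i\in\fa$ for $i\geq3$. The equations for $l\geq1$ then say that $h\equiv P_1Z+P_2Z^2$ on $U_1$. Thus $h\theta'$ takes values in $U/U_2$, and its trace is $\tr\big((P_1Z+P_2Z^2)\theta\big)$. This is zero by \eqref{eqtr}, proving the claim.

\emph{Step 3: shortening the flag.}
Replace $V$ by $V'$, and choose $j_X,j_Y\in J$ with $\theta+[X,j_Y]+[j_X,Y]=0$. Consider the flag of length two
\[
V^+_1=V_1\oplus V_2\ \subset\ V^+=V_1\oplus V_2\oplus V .
\]
For $w\in\fp$, $b\in\fn$ and $j\in J$, define endomorphisms of $V^+$ by
\[
W(w,b,j)=\begin{pmatrix}w&b&j\\0&w&b\\0&0&w\end{pmatrix},\qquad
Z^+=\begin{pmatrix}0&0&0\\1&0&0\\0&1&Z\end{pmatrix},
\]
where $1$ denotes the inclusions $V_1\subset V_2\subset V$. Then $W(w,b,j)$ preserves $V_1^+$, and
\begin{gather*}
W(w,b,j)\,W(w',b',j')=W(ww',\ wb'+bw',\ wj'+bb'+jw'),\\
\tr\big(Z^+W(w,b,j)\big)=\tr(Zw).
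\end{gather*}
Put $X^+=W(X,\dot X,j_X)$ and $Y^+=W(Y,\dot Y,j_Y)$. They are nilpotent. They commute, because $[X,\dot Y]+[\dot X,Y]=[[X,Y],Z]=0$, and by the choice of $j_X,j_Y$. As $\dot X$ kills $V_1$ and $j_X$ kills $V_2$, we find
\[
[X^+,Z^+]=\begin{pmatrix}0&0&j_XZ\\0&0&\dot XZ-j_X\\0&0&0\end{pmatrix},
\]
and likewise for $Y^+$. So $Z^+$ is admissible for the flag $V_1^+\subset V^+$.

Finally, lift $X^+$ and $Y^+$ to matrices of the same form $W$ over $\Z/p^2$. Their commutator is $p\,W(c,b,j)$ for some $b\in\fn$ and $j\in J$, where $p\,c=[\tilde X,\tilde Y]$. Hence $\omega(Z^+)=\tr(Zc)=\omega(Z)\neq0$.
\end{proof}

\subsection{Surface groups and Galois groups}\label{secgroups}
We now prove $(1)\Rightarrow(2)$ in Theorem A. Assume $(p-2)(m-1)\geq2$. Propositions \ref{propthree} and \ref{proptwo} give a non-liftable pair $(X,Y)$ on a flag $V$ of length $m$. Put $x=1+X$ and $y=1+Y$.

In the topological case, write $\Gamma=\langle a_i,b_i\mid\prod[a_i,b_i]=1\rangle$. Send $a_1,b_1$ to $x,y$, and the other generators to $1$. Any two lifts of the identity matrix to $\Z/p^2$ commute. A lift of this $\Gamma$-flag would therefore give commuting lifts of $x$ and $y$, which do not exist.

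In the arithmetic case, choose an admissible $Z$ with $\omega(Z)\neq0$, flag-preserving lifts $\tilde x,\tilde y$, and a power $q$ of $p$ with $\tilde x^q=\tilde y^q=1$. Let $Q=(\Z/q)^2$ act on $V$ through $x$ and $y$. The linear form $\lambda(a)=\tr(Zayx)$ on $\fp$ is $Q$-invariant. Consider the central extension of $Q$ by $\F_p$ with class $\lambda_*o$. In it, the images of $\tilde x$ and $\tilde y$ have trivial $q$-th powers, and their commutator is $\omega(Z)$. These data determine the extension. So
\[
\lambda_*o=\pm\,\omega(Z)\,\chi_1\cup\chi_2\in H^2(Q,\F_p),
\]
where $\chi_1,\chi_2$ are the coordinates modulo $p$.

Let $F'=F(\mu_q)$, with absolute Galois group $\Gamma'$. Choose two elements of $F'^\times$ whose $p$-th Hilbert symbol is non-trivial. Their Kummer characters modulo $q$ define a homomorphism $\Gamma'\to Q$, under which $\chi_1\cup\chi_2$ pulls back to a non-zero class. So the $\Gamma'$-flag $V$ does not lift. It is a direct summand of the restriction to $\Gamma'$ of the $\Gamma$-flag $(\mathrm{Ind}_{\Gamma'}^\Gamma V_i)_i$. By Section \ref{secobs}, this $\Gamma$-flag of length $m$ does not lift either. This proves Theorem A. \qed

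\medskip
In the topological case, the image of $\Gamma$ is a $p$-group. The same holds in the arithmetic case if $\mu_p\subset F$, since $F'/F$ is then a Galois $p$-extension. In both cases the flag can be refined to a complete flag with trivial graded pieces. A lift of the refinement would lift the original flag. This proves the second corollary of the introduction.

\section{Lifting socle flags and Kummer flags}

In this section $p$ is arbitrary, and $\Gamma$ is $p$-manageable with respect to $\chi$.

\begin{defi}
Let $a\in\Z$. A $\Gamma$-flag $V$ over $\Z/p^r$ is a \emph{socle flag} of weight $a$ if, for every $i$, the group $\Gamma_p$ acts on $V_i/V_{i-1}$ by the scalar $\chi^{a-i}$, and
\[
\bar V_i/\bar V_{i-1}=(\bar V/\bar V_{i-1})^{\Gamma_p}.
\]
\end{defi}

The wound Kummer flags of \cite[Definition 7.4]{CDF} are socle flags with graded pieces of rank one. The next result needs no assumption on roots of unity. Its proof follows the idea of \cite{Lu}.

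\begin{thm}\label{thmsocle}
A socle flag $V$ of weight $a$ over $\Z/p^r$ lifts to a socle flag of weight $a$ over $\Z/p^{r+1}$. The lift of $V/V_1$, a socle flag of weight $a-1$, can be prescribed. In particular, $V$ lifts to $\Z_p$.
\end{thm}

\begin{proof}
The group $\Gamma$ acts on $V_1(1-a)$ through a finite quotient of order prime to $p$. So $V_1$ has a lift $S$ on which $\Gamma_p$ acts by $\chi^{a-1}$. By induction on the length, we may assume that a socle flag $Q$ of weight $a-1$ lifting $V/V_1$ is given. Consider the restriction map
\[
M=\Hom(Q,S)\longrightarrow N=\Hom(Q_1,S).
\]
As a $\Gamma_p$-module, $N$ is a sum of copies of $\Z/p^{r+1}(1)$. Since $\bar Q_1=\bar Q^{\Gamma_p}$, every $\Gamma_p$-invariant linear form on $\bar M$ factors through $\bar N$.

The extension $V$ has a class in $H^1(\Gamma,M/p^r)$. The obstruction to lifting this class to $H^1(\Gamma,M)$ lies in $H^2(\Gamma,\bar M)$. Its image in $H^2(\Gamma_p,\bar N)$ vanishes, because \eqref{eqH90} is onto. It is therefore zero by Lemma \ref{lemdetect}.
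\end{proof}

We use only the following features of \cite[Definition 7.13]{CDF}. A Kummer flag over $\Z/p^r$ is a complete $\Gamma$-flag with trivial graded pieces, such that
\begin{enumerate}
\item[(K1)] $V_k\to V_k/V_{k-1}$ has an equivariant section if it has one modulo $p$;
\item[(K2)] the quotient of the flag by the image of any such section is Kummer.
\end{enumerate}
For $r=1$, every complete flag with trivial graded pieces is Kummer \cite[Remark 7.16]{CDF}.

\begin{proof}[Proof of Theorem B]
By assumption, $\chi\equiv1$ modulo $p^r$. Let $V$ be a Kummer flag over $\Z/p^r$. For each $k$ such that $V_k\to V_k/V_{k-1}$ splits modulo $p$, choose a section by (K1). Their images span a direct summand $S$ with trivial action, whose reduction is $\bar V^\Gamma$. This equals $\bar V^{\Gamma_p}$, as $\Gamma$ acts through a $p$-group.

Dividing by these sections one at a time, (K2) shows that $V/S$ is a Kummer flag. Iterating, we obtain a socle flag of weight $0$ on $V$ with trivial graded pieces. By Theorem \ref{thmsocle}, it lifts to $\Z_p$. The $i$-th graded piece of the lift is a sum of copies of $\Z_p(-i)$.
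\end{proof}

\begin{rem}\label{remgap}
A small example shows that, for every $p$, a Kummer flag need not have a lift which is again Kummer. Let $b\colon\Gamma\to\F_p$ be a non-zero homomorphism, and take $\rho=1+bE_{23}$ in $\mathbf U_3(\F_p)$. By (K1), a Kummer lift has the form $1+\alpha E_{13}+\beta E_{23}$, where the homomorphisms $\alpha,\beta\colon\Gamma\to\Z/p^2$ lift $0$ and $b$. Its quotients by the invariant vectors $e_2$ and $e_2+pe_1$ have classes $\alpha$ and $\alpha-p\beta$. Both vanish modulo $p$, so both vanish by (K1) and (K2). This forces $b=0$, a contradiction.

Taking $\alpha=0$, and $\beta$ non-zero modulo $p$, gives a counterexample to \cite[Lemma 7.19]{CDF}. That lemma tests a single section, whereas (K2) concerns all of them, and it is used in the proof of \cite[Theorem 7.21]{CDF}. This example depends on the precise definition of a Kummer flag. Those of Section \ref{secgroups} do not.
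\end{rem}

\begin{thebibliography}{CDF}

\bibitem[Bo]{Bo} G. B\"ockle, \emph{Lifting mod $p$ representations to characteristics $p^2$}, J. Number Theory \textbf{101} (2003), 310--337.

\bibitem[BIP]{BIP} G. B\"ockle, A. Iyengar and V. Pa\v sk\=unas, \emph{On local Galois deformation rings}, Forum Math. Pi \textbf{11} (2023).

\bibitem[CDF]{CDF} A. Conti, C. Demarche and M. Florence, \emph{Lifting Galois representations via Kummer flags}, arXiv:2403.08888.

\bibitem[DC]{DC} C. De Clercq, \emph{Three commuting matrices whose lifts never commute}, arXiv:2611.30952.

\bibitem[DCF]{DCF} C. De Clercq and M. Florence, \emph{Lifting low-dimensional local systems}, Math. Z. \textbf{300} (2022); arXiv:1812.08068.

\bibitem[EG]{EG} M. Emerton and T. Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Studies 215, Princeton University Press, 2023.

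\bibitem[Iy]{Iy} O. Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math. \textbf{226} (2011), 1--61.

\bibitem[Ka]{Ka} D. Kaledin, \emph{Witt vectors as a polynomial functor}, Selecta Math. \textbf{24} (2018), 359--402.

\bibitem[Lu]{Lu} Y. Luo, \emph{Lifting mod $p$ Galois representations over local fields}, arXiv:2610.38581.

\bibitem[Sc]{Sc} F. Scavia, \emph{The lifting problem for Galois representations of global fields}, arXiv:2611.17255.

\bibitem[Sch]{Sch} R. F. Schmiermann, \emph{Murphy's law on a fixed locus of the Quot scheme}, arXiv:2307.16272.

\bibitem[Se]{Se} J.-P. Serre, \emph{Cohomologie galoisienne}, fifth edition, Lecture Notes in Math. 5, Springer, 1994.

\bibitem[Si]{Si} P. Singla, \emph{On representations of general linear groups over principal ideal local rings of length two}, J. Algebra \textbf{324} (2010); arXiv:1001.5304.

\end{thebibliography}

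\end{document}
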